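\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem*{Mtheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{Def}[lemma]{Definition}
\newtheorem{rema}[lemma]{Remark}
\newtheorem{Ex}[lemma]{Example}

\newcommand{\kk}{{\bf k}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\numberwithin{equation}{section}

\begin{document}

\title{$n$-ary algebras of the second level}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify $n$-ary algebras of degeneration levels one and two up to isomorphism, for every $n\ge 2$, in every dimension and over an algebraically closed field of any characteristic. The cases $n=2,3$ are worked out as examples.
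\end{abstract}

\section{Introduction}

An $n$-ary algebra is a vector space with one $n$-linear operation, on which no identities are imposed. The general linear group acts on the algebra structures on a fixed space, and $A$ degenerates to $B$ when the orbit of $B$ lies in the closure of the orbit of $A$. The level of $A$, introduced by Gorbatsevich \cite{G1}, is the length of the longest chain of non-trivial degenerations that begins at $A$. A stable version, the infinite level, appeared in \cite{G2}.

Binary algebras of level one were classified by Khudoyberdiyev and Omirov \cite{KO}, and those of level two by Kaygorodov and Volkov \cite{KV}. For arbitrary $n$, Volkov \cite{V} described the algebras of level one by systems of linear equations in the structure constants. He asked whether, for $n>3$, non-proportional solutions can be isomorphic. To our knowledge, the second level has not been described for any $n\ge3$; see the survey \cite{KKP}.

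We classify the algebras of both levels up to isomorphism, with no restriction on the arity, the dimension or the characteristic. On the first level, Volkov's question has a negative answer. On the second level there are six types of algebras. We give a normal form for each type and find all isomorphisms between normal forms. We also count the parameters of every family that exists in characteristic zero, and show that the counts are the same in all characteristics. In positive characteristic there are additional families, twisted by the Frobenius map. These are described by explicit linear equations, but we have no closed formula for their dimensions. The algebras of infinite level two are obtained as a corollary.

The problem is related to the study of projective varieties with few orbits over $\mathbb C$. Our type ${\bf H}$ corresponds to Akhiezer's orbits with two ends \cite{A1}. The untwisted groups behind our types ${\bf P}$, ${\bf Q}$, ${\bf D}$, ${\bf N}$ occur in the classification of two-orbit varieties, due to Akhiezer \cite{A2}, Cupit-Foutou \cite{CF} and Smirnov (see \cite{CF}). In type ${\bf S}$ the orbit closure contains infinitely many orbits; compare Panyushev's non-spherical spaces of rank one \cite{P}. We do not use these classifications, but we borrow two ideas that appear in \cite{CF}: parabolic induction, and the connectedness of unipotent fixed loci. Our main tool is a section of a line bundle on a flag variety, which we call the leading form of an algebra.

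\section{Background on degenerations}

Fix $n\ge2$, an algebraically closed field $\kk$, and a space $V$ with basis $e_1,\dots,e_m$ and dual basis $x_1,\dots,x_m$. The algebra structures on $V$ form the module $\A=(V^*)^{\otimes n}\otimes V$ over $G=GL(V)$. All subgroups, including stabilizers, are taken with the reduced structure.

\begin{Def}
The {\it level} $lev(\mu)$ of $\mu\in\A$, and of the algebra $A$ that it represents, is the largest $\ell$ for which there is a chain $\overline{G\mu}=X_\ell\supsetneq\dots\supsetneq X_0=\{0\}$ of orbit closures. The {\it infinite level} of $A$ is $\lim_{s\to\infty}lev(A\oplus\kk^s)$, where $\kk^s$ has zero multiplication.
\end{Def}

Scalars act on $\A$ by a non-trivial character, so all orbits are cones. Hence $\mu\ne0$ has level one if and only if the orbit $G[\mu]\subset\PP(\A)$ is closed. It has level two if and only if $G[\mu]$ is not closed and all other orbits in its closure are closed.

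Let $T$ be the diagonal torus, $B=TU$ the group of matrices that are upper triangular in the basis $x_1,\dots,x_m$, and $B^-=TU^-$ the opposite group. The weight of $x_i$ is $\varepsilon_i$, and $\alpha_i=\varepsilon_i-\varepsilon_{i+1}$. We write $\nu\le\lambda$ if $\lambda-\nu$ is a sum of roots $\alpha_i$, and put $d_i(\lambda)=\lambda_i-\lambda_{i+1}$. The dominant weights of $\A$ are the vectors $(p_1,\dots,p_{m-1},-1)$ with $p$ a partition of $n$, and the vectors $(p_1,\dots,p_m)$ with $p$ a partition of $n-1$.

Let $M_\lambda$ be the space of $U$-fixed structures of weight $\lambda$. These are the structures described in \cite[Propositions 4.2 and 5.3]{V}. The module $\A$ has a good filtration, so $\kappa_\lambda=\dim M_\lambda$ does not depend on the characteristic \cite[II.4.16, II.4.21]{J}. By Schur--Weyl duality and Pieri's rule,
\begin{equation}\label{kappa}
\kappa_\lambda=\sum_{j:\ \lambda+\varepsilon_j\text{ is a partition}}\#\{\text{standard tableaux of shape }\lambda+\varepsilon_j\}>0 .
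\end{equation}

For $I\subset\{1,\dots,m-1\}$, split $V$ into {\it blocks} spanned by consecutive basis vectors, with $e_i$ and $e_{i+1}$ in the same block exactly when $i\in I$. Let $L_I$ be the group of block diagonal matrices, and let $U_I$ and $U_I^-$ be the unipotent radicals of $L_IB$ and $L_IB^-$. We use the following standard facts, for $G$ and for $L_I$.
\begin{itemize}
\item[(F1)] If $Y$ is closed and $B$-stable, then $GY$ is closed.
\item[(F2)] An orbit in the projective space of a module is closed if and only if it contains a $B$-fixed point. Every $U$-fixed point of a closed orbit is $B$-fixed.
\item[(F3)] (Horrocks \cite{H}) If $X\subset\PP(\A)$ is closed, connected and $U$-stable, then its fixed locus $X^U$ is connected.
\end{itemize}
Here is a proof of (F3) that works in any characteristic. The connected $1$-cycles of a suitable degree through two given fixed points form a non-empty projective $U$-variety, so one of them is $U$-stable. Each of its components is either fixed pointwise or has exactly one fixed point, and different components meet only at fixed points. So its fixed locus is connected.

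\begin{lemma}\label{levi}
Let $N$ be an eigenspace of the centre of $L_I$ in $\A^{U_I}$, and let $\mu\in N$. Then $\overline{G\mu}=G\,\overline{L_I\mu}$ and $\overline{G\mu}\cap N=\overline{L_I\mu}$. In particular, isomorphisms and levels of elements of $N$ can be computed with $L_I$ in place of $G$.
\end{lemma}
\begin{proof}
The first equality follows from (F1). Let $\pi$ be the projection of $\A$ onto the eigenspace of the centre that contains $N$. Then $\pi(ulu'\mu)=l\mu$ for $u\in U_I^-$, $l\in L_I$, $u'\in U_I$. Such products are dense in $G$, so $\pi(\overline{G\mu})\subset\overline{L_I\mu}$. This gives the second equality.
\end{proof}

\begin{lemma}\label{horo}
Two $U$-fixed structures are isomorphic if and only if they are $T$-conjugate. The level of a nonzero $U$-fixed structure is one more than the dimension of the convex hull of its weights.
\end{lemma}
\begin{proof}
Let $\mu,\mu'$ be $U$-fixed and isomorphic. By the Bruhat decomposition, $\mu'=g\mu$ for a monomial matrix $g$. The weights of both structures are dominant, so the permutation defined by $g$ fixes every weight $\nu$ of $\mu$. It is therefore a product of transpositions $(i,i+1)$ with $d_i(\nu)=0$ for all these $\nu$. The corresponding subgroups $SL_2$ fix $\mu$, and so $\mu'\in T\mu$.

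By (F1), $\overline{G\mu}=G\,\overline{T\mu}$. Hence the nonzero $G$-orbits in $\overline{G\mu}$ correspond, with their order, to the nonzero $T$-orbits in $\overline{T\mu}$. These correspond to the faces of the convex hull.
\end{proof}

\section{Some types of algebras}

Let $\lambda$ be a dominant weight of $\A$. Denote by $\A(\lambda)$ the largest submodule of $\A$ whose weights are all $\le\lambda$. Thus $\mu\in\A(\lambda)$ means that, in every basis, the structure constants of weight $\not\le\lambda$ vanish. Let $\A(\lambda,I)$ be the sum of the weight spaces of $\A(\lambda)$ with weights in $\lambda-\sum_{i\in I}\mathbb Z_{\ge0}\alpha_i$, and let $\pi_I:\A(\lambda)\to\A(\lambda,I)$ be the projection along the other weight spaces.

We have $\A(\lambda,\varnothing)=M_\lambda$. The space $\A(\lambda,I)$ is $L_I$-stable and is fixed pointwise by $U_I$, and Lemma \ref{levi} applies to it. The map $\pi_I$ is $L_I$-equivariant and $U_I^-$-invariant, and $\pi_I\mu\in\overline{T\mu}$.

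The variety $\F_I=L_I/(B^-\cap L_I)$ is the product of the varieties of complete flags in the blocks. We write its points as $(F_j)_{j\in I}$, where at the base point $F_j$ is spanned by the $e_k$ with $k\le j$ in the block of $e_j$. For $J\subset I$, a {\it $J$-fibre} is obtained by fixing all $F_j$ with $j\notin J$; it is a copy of $\F_J$. The $\{j\}$-fibres are called {\it $j$-lines}. The weight $\lambda$ defines a line bundle on $\F_I$ of degree $d_j(\lambda)$ on $j$-lines. Its sections form the induced $L_I$-module $\nabla_I(\lambda)$.

\begin{Def}
The {\it leading form} of $\mu\in\A(\lambda,I)$ is the section $s_\mu\in\nabla_I(\lambda)\otimes M_\lambda$ given by $s_\mu(g)=\pi_\varnothing(g^{-1}\mu)$ for $g\in L_I$.
\end{Def}

So $s_\mu$ records the structure constants of weight $\lambda$ as functions of the basis. The map $\mu\mapsto s_\mu$ is linear and $L_I$-equivariant.

The sections of degree one on $j$-lines and zero on the other lines are the alternating forms $\omega_j$ of degree $\dim F_j$ on the block of $e_j$. If $F_j$ is a hyperplane in its block, we also write such a section as a vector of the block, evaluated on the equation of $F_j$. We call a nonzero section {\it extremal} if it equals $\prod_j\omega_j^{d_j(\lambda)}\otimes w$, where $w\in M_\lambda$, the forms $\omega_j$ are decomposable, and $\omega_i$ divides $\omega_j$ whenever $i<j$ belong to one block. These are the conjugates of the highest weight vectors of $\nabla_I(\lambda)\otimes M_\lambda$. Hence a nonzero section is extremal if and only if its projective orbit is closed. We use the same term for scalar sections.

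Below, $a$ and $b$ are positive integers. The numbers $q$ and $r$ are powers of the characteristic with $\min(q,r)=1$; in characteristic zero $q=r=1$. The matrix $g^{(q)}$ is obtained by raising the entries of $g$ to the power $q$.

\begin{Def}
A {\it model} of weight $\lambda$ is one of the following sections $f$ on $\F_I$, provided that its degrees are the numbers $d_k(\lambda)$, $k\in I$.
\[
\begin{array}{c|l|l|l}
\text{type}&I&f&\text{degrees}\\ \hline
{\bf P}&\{i\}&x_i^ax_{i+1}^b,\quad a\ge b&a+b\\
{\bf P}&\{i,\dots,j\},\ i<j&x_i^a(x_{i+1}\wedge\dots\wedge x_{j+1})^b&(a,0,\dots,0,b)\\
{\bf Q}&\{i,i+1,i+2\}&(x_i\wedge x_{i+1}+x_{i+2}\wedge x_{i+3})^a&(0,a,0)\\
{\bf D}&\{i,j\},\ j\ge i+2&(x_i^qx_{j+1}^r-x_{i+1}^qx_j^r)^a&(qa,ra)\\
{\bf N}&\{i,i+1\}&(x_i^qe_{i+1}^r+x_{i+1}^qe_{i+2}^r)^a&(qa,ra)
\end{array}
\]
In the first row we put $j=i$. The model is {\it twisted} if $q\ne r$. The connected group $G_f\subset L_I$ is arbitrary on the one-dimensional blocks. On the other blocks, in the basis $x_k$, it is the following group:
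\begin{itemize}
\item[${\bf P}$:] $GL_1\times GL_{j-i+1}$;
\item[${\bf Q}$:] the symplectic similitude group $GSp_4$;
\item[${\bf D}$:] the pairs $(g,g')\in GL_2\times GL_2$ with $g^{(q)}\in\kk^*g'^{(r)}$;
\item[${\bf N}$:] the upper triangular $g\in GL_3$ with $(g_{11}/g_{22})^q=(g_{22}/g_{33})^r$ and $(g_{12}/g_{22})^q=(g_{23}/g_{33})^r$.
\end{itemize}
\end{Def}

\begin{lemma}\label{models}
Let $f$ be a model.
\begin{enumerate}
\item The stabilizer of $[f]$ in $L_I$ is $G_f$, except for $f=x_i^ax_{i+1}^a$. In that case it is $G_f\cup\tau G_f$, where $\tau$ interchanges $e_i$ and $e_{i+1}$.
\item The closure of $L_I[f]$ consists of two orbits. In types ${\bf P},{\bf Q},{\bf D}$ the closed orbit has codimension one. In type ${\bf N}$ the orbits have dimensions $5$ and $3$.
\item The group $G_f$ is transitive on the set where $f\ne0$ in types ${\bf P},{\bf Q},{\bf D}$, and on the set where $x_ie_{i+2}f\neq0$ in type ${\bf N}$.
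\end{enumerate}
\end{lemma}
\begin{proof}
The section $f$ determines its irreducible factors up to scalars. In types ${\bf P},{\bf Q},{\bf D}$, the closure of $L_I[f]$ is the image under a finite equivariant map of, respectively, the variety of point--hyperplane pairs, the space $\PP(\Lambda^2\kk^4)$, and the projective space of $2\times2$ matrices. Each of these has two orbits, and the closed one is a divisor. This gives (1) and (2) for these types.

In type ${\bf N}$, a section $\sum C_{kl}x_k^qe_l^r$ determines the matrix $C$, up to adding a scalar matrix when $q=r$. The group acts by $C\mapsto g^{(q)}C(g^{(r)})^{-1}$, that is, by conjugation of the semilinear operator $v\mapsto(Cv^{(r)})^{(1/q)}$. The model corresponds to the nilpotent Jordan block $C_0$ of size three. Nilpotency is a closed condition, and nilpotent semilinear operators over $\kk$ have a Jordan normal form. So the only other orbit in the closure consists of nilpotent operators of rank one. Solving $g^{(q)}C_0\in\kk^*C_0g^{(r)}$ gives $G_f$, and the dimensions follow.

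We prove (3). In type ${\bf P}$, write the block as $\la e_i\ra\oplus K$ with $K=\ker x_i$. A flag with $f\ne0$ is determined by the induced flag in $K$ and the vector $v\in K$ with $e_i+v\in F_i$. The only condition is that $v$ lies outside the hyperplane of the induced flag, and $GL(K)$ is transitive on such data. In type ${\bf Q}$ the data are a non-degenerate plane, a line in it and a line in its orthogonal complement. In type ${\bf D}$ they amount to two distinct points of $\PP^1$. In type ${\bf N}$, write $f=h^a$. On the big cell $x_ie_{i+2}\ne0$, the orbits of $G_f\cap U$ are the level sets of $h/(x_i^qe_{i+2}^r)$, and $G_f\cap T$ rescales this function non-trivially.
\end{proof}

Let $\E(\lambda,f)$ be the space of all $\mu\in\A(\lambda,I)$ on which $G_f$ acts by the same character as on $f\in\nabla_I(\lambda)$. It is defined by linear equations in the structure constants. By Lemma \ref{models}(3), $s_\mu\in f\otimes M_\lambda$ for $\mu\in\E(\lambda,f)$.

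\begin{Def}\label{normal}
A structure $\mu$ is a {\it normal form}
\begin{itemize}
\item of type ${\bf H}$, if $\mu=w_1+\dots+w_k$ with $k\ge2$ and $0\ne w_t\in M_{\nu_t}$, where the weights $\nu_t$ are distinct and lie on one affine line;
\item of type ${\bf S}$, if $\mu\in\A(\lambda,I)$ with $I=\{i\}$ and $d_i(\lambda)>0$, and $s_\mu$ has no zeros on $\F_I=\PP^1$;
\item of type ${\bf P}$, ${\bf Q}$, ${\bf D}$ or ${\bf N}$, if $\mu\in\E(\lambda,f)$ for a model $f$ of that type and $s_\mu\ne0$.
\end{itemize}
\end{Def}

\section{Leading forms of algebras of the second level}

In this section $\mu$ has level two and is not isomorphic to a $U$-fixed structure. We bring it to a normal form.

\begin{lemma}\label{weight}
There is a dominant weight $\lambda$ such that $\mu\in\A(\lambda)$ and all $U$-fixed elements of $\overline{G\mu}$ lie in $M_\lambda$.
\end{lemma}
\begin{proof}
Let $X=\overline{G[\mu]}$. The points of $X^U$ lie in closed orbits. By (F2), $X^U$ is contained in the disjoint union of the spaces $\PP(M_\nu)$. By (F3) it is contained in one of them, say $\PP(M_\lambda)$.

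Let $E$ be the module generated by $\mu$. Take a strictly dominant cocharacter $\eta$ that separates the weights of $E$, and let $\nu$ be the weight on which $\eta$ is largest. Some $g\mu$ has a nonzero component of weight $\nu$. This component is $U$-fixed and lies in $\overline{Tg\mu}$, so $\nu=\lambda$. The rays through such $\eta$ are dense in the dominant chamber. Hence, for each weight $\nu$ of $E$, all partial sums of the coordinates of $\lambda-\nu$ are non-negative. The total sum is zero, so $\nu\le\lambda$.
\end{proof}

Choose a minimal set $I$ such that $\pi_I(g\mu)$ has level two for some $g\in G$. Clearly $I\ne\varnothing$. The structure $\pi_I(g\mu)$ is a degeneration of $\mu$ of the same level, so it is isomorphic to $\mu$. We may therefore assume that $\mu\in\A(\lambda,I)$. Put $L=L_I$, $s=s_\mu$ and $d_j=d_j(\lambda)$.

\begin{lemma}\label{cusp}
\begin{enumerate}
\item The section $s$ is nonzero and not extremal. Every nonzero element of $\overline{Ls}\setminus Ls$ is extremal.
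\item For $J\subsetneq I$, the restriction of $s$ to any $J$-fibre is zero or extremal.
\item The identity component of the stabilizer of $[s]$ in $L$ fixes $[\mu]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Y=\overline{L[\mu]}$. The points $[\rho]\in Y$ with $s_\rho=0$ form a closed $L$-stable set. If it is not empty, it contains a point $[\rho]$ fixed by $B\cap L$, and hence by $U$. By Lemma \ref{weight}, $\rho\in M_\lambda$, so $s_\rho(1)=\rho\ne0$. This is a contradiction.

Thus $[\rho]\mapsto[s_\rho]$ is a linear projection without base points on $Y$. It is therefore a finite equivariant map of $Y$ onto $\overline{L[s]}$. Such a map preserves dimensions of orbits, and an orbit is closed if and only if its image is closed. With Lemma \ref{levi}, this gives (1) and (3).

For $g\in L$ and $l\in L_J$ we have $s(gl)=s_\rho(l)$, where $\rho=\pi_J(g^{-1}\mu)$. By the minimality of $I$, $\rho$ has level at most one. By Lemma \ref{levi}, either $\rho=0$ or $L_J[\rho]$ is closed. This gives (2).
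\end{proof}

We need two well-known facts about alternating forms. A $k$-form on $K$ and subspaces $K_1\subset K_2\subset K$ define an {\it induced} form on $K_2/K_1$, by inserting a basis of $K_1$.

\begin{lemma}\label{forms}
\begin{enumerate}
\item Let $\omega\in\Lambda^kK^*$ be nonzero and not decomposable. For general $K_1\subset K_2$ of dimensions $k-2$ and $k+2$, the induced $2$-form is non-degenerate.
\item Let $\omega,\omega'$ be nonzero decomposable forms of degrees $k<l<\dim K$, and suppose that $\omega$ does not divide $\omega'$. For general $K_1\subset K_2$ of dimensions $k-1$ and $l+1$, the induced forms have nonzero product.
\end{enumerate}
\end{lemma}
\begin{proof}
Both conclusions are open conditions, so it suffices to find one pair $K_1\subset K_2$.

(1) Choose a basis $u_1,\dots,u_k,v_1,v_2,\dots$ with $\omega(u_1,\dots,u_k)=1$. Adding combinations of the $u$'s to the $v$'s, we can make this value vanish whenever exactly one $u$ is replaced by a $v$. Since $\omega$ is not decomposable, there is a least $t\ge2$ such that replacing $t$ of the $u$'s gives a nonzero value. Say $\omega(v_1,\dots,v_t,u_{t+1},\dots,u_k)\ne0$. Put
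\[
K_1=\la u_3+v_3,\dots,u_t+v_t,u_{t+1},\dots,u_k\ra,\qquad K_2=K_1+\la u_1,u_2,v_1,v_2\ra .
\]
The induced form is nonzero on $(u_1,u_2)$ and on $(v_1,v_2)$, and is zero on the four mixed pairs.

(2) The hypotheses survive restriction to a general $K_2$. There the kernel of $\omega'$ is a line $\la u\ra$, and $u$ is not in the kernel of $\omega$. Choose $K_1$ such that $\omega$ is nonzero on $K_1\oplus\la u\ra$.
\end{proof}

\begin{prop}\label{nec}
The structure $\mu$ is isomorphic to a normal form.
\end{prop}
\begin{proof}
By Lemma \ref{cusp}(3), it suffices to show that either $\mu$ has type ${\bf S}$, or $s$ is $L$-conjugate to $f\otimes w$ for a model $f$.

{\it Step 1.} Let $I=\{i\}$. Then $s$ is a vector-valued binary form of degree $d_i$, and $d_i>0$ because $s$ is not extremal. If $s$ has no zeros, we have type ${\bf S}$. Otherwise we may assume that $x_i$ divides $s$ exactly $a\ge1$ times. Here $a<d_i$, since $s$ is not extremal. Then $\overline{Ts}$ contains a non-extremal section $x_i^ax_{i+1}^{d_i-a}\otimes w$. By Lemma \ref{cusp}(1) it is conjugate to $s$, and we have type ${\bf P}$.

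{\it Step 2.} From now on $|I|\ge2$, so Lemma \ref{cusp}(2) applies to all lines. It shows that any ratio of two coordinates of $s$ is constant along $j$-lines, for every $j\in I$. As a rational function on $L$, this ratio is invariant under right translations by the minimal parabolic subgroups containing $B^-\cap L$. These generate $L$, so the ratio is constant. Hence $s=f\otimes w$ with $f$ scalar.

Let $Z$ be the zero set of $f$. Say that a component $C$ of $Z$ {\it involves} $j$ if it has positive degree on $j$-lines. Each component involves some index. A general $j$-line meets $Z$ in at most one point, and it avoids the pairwise intersections of the components. Hence at most one component $C$ involves $j$. Moreover, the map from $C$ to the variety of $j$-lines is generically injective, and so purely inseparable. Its degree is the degree of $C$ on $j$-lines. This degree is therefore $1$ or a power of the characteristic, and it is $1$ if some $j$-line meets $C$ transversally at a smooth point.

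{\it Step 3.} Suppose that a component $C$ involves two indices $i<j$. Let $c$ be a general point of $C$. Neither the $i$-line nor the $j$-line through $c$ lies in $Z$. On the other hand, the zero set of an extremal section on an $\{i,j\}$-fibre is a union of $i$-lines and $j$-lines. By Lemma \ref{cusp}(2), $I=\{i,j\}$. Consequently $Z=C$ and $f=h^a$, where $h$ is irreducible of some degrees $(q,r)$.

Move $c$ to the base point and use coordinates on the big cell. If $j\ge i+2$, put $F_i=\la e_i+ye_{i+1}\ra$ and $F_j=\la e_j+ze_{j+1}\ra$. If $j=i+1$, put
\[
F_i=\la e_i+ye_{i+1}+ue_{i+2}\ra,\qquad F_j=F_i+\la e_{i+1}+ze_{i+2}\ra .
\]
The two families of lines are tangent to $\partial_y$ and $\partial_z$ in the first case, and to $\partial_y+z\partial_u$ and $\partial_z$ in the second. These two fields and their bracket span every tangent space. So they cannot both be tangent to $C$ along its smooth locus. By Step 2, $\min(q,r)=1$.

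The $i$-line and the $j$-line through $c$ are the $y$-axis and the $z$-axis, and each meets $C$ only at $c$. So $h$ restricts to $c_1y^q$ and $c_2z^r$ on these axes, with $c_1c_2\ne0$. Take a cocharacter of $T$ that gives $y$, $z$, $u$ the degrees $r$, $q$, $q+r$. Every other monomial of $h$ is divisible by $yz$ or by $u$, so it has degree at least $q+r>qr$. Thus $\overline{Ts}$ contains $(c_1y^q+c_2z^r)^a\otimes w$. Up to the action of $T$, the first factor is the model of type ${\bf D}$ or ${\bf N}$. It is not extremal, so this section is conjugate to $s$ by Lemma \ref{cusp}(1).

{\it Step 4.} Suppose that every component involves only one index. The component that involves $j$ is then the preimage of a hypersurface in the Grassmannian of the subspaces $F_j$. The lines through a point of a Grassmannian span its tangent space. So some line meets this hypersurface transversally at a smooth point, and by Step 2 the hypersurface is a hyperplane section. Hence $f=\prod_{d_j>0}\omega_j^{d_j}$ for alternating forms $\omega_j$. The restriction of $f$ to a general fibre is the corresponding product of induced forms.

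Suppose that some $\omega_j$ is not decomposable. By Lemma \ref{forms}(1), $f$ is not extremal on a general $\{j-1,j,j+1\}$-fibre. So $I=\{j-1,j,j+1\}$, and $\omega_j$ is a symplectic form on a four-dimensional block. If $d_{j-1}>0$, then $\omega_{j-1}\wedge\omega_j$ is nonzero on a general hyperplane. Then $f$ is not extremal on a general $\{j-1,j\}$-fibre, contrary to Lemma \ref{cusp}(2). So $d_{j-1}=0$, and dually $d_{j+1}=0$. We have type ${\bf Q}$.

Suppose finally that all $\omega_j$ are decomposable. Since $f$ is not extremal, there are indices $i<j$ in one block such that $d_i,d_j>0$, $d_k=0$ for $i<k<j$, and $\omega_i$ does not divide $\omega_j$. By Lemmas \ref{forms}(2) and \ref{cusp}(2), $I=\{i,\dots,j\}$. Then $\omega_i\wedge\omega_j$ is a nonzero form of top degree on the block, and we have type ${\bf P}$.
\end{proof}

\section{Algebras in normal form}

In this section we find the level of the normal forms, the isomorphisms between them, and the number of their parameters.

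\begin{prop}\label{suf}
Every normal form has level two.
\end{prop}
\begin{proof}
Type ${\bf H}$ is covered by Lemma \ref{horo}. For the other types, Lemma \ref{levi} lets us work with $L=L_I$. The section $s_\mu$ is nonzero and not extremal, so $L[\mu]$ is not closed. It remains to show that the level is at most two.

In type ${\bf S}$ we have $L[\mu]=SL_2[\mu]$. Every point of the closure is the limit at $t=0$ of $g[\mu]$ for some $g\in SL_2(\kk((t)))$. Write $g=g_1\,\mathrm{diag}(t^{-c},t^c)\,g_2$ with $g_1,g_2\in SL_2(\kk[[t]])$ and $c\ge0$. If $c=0$, the limit lies in the orbit. If $c>0$, the limit is $g_1(0)[\pi_\varnothing(g_2(0)\mu)]$, because $\pi_\varnothing(g_2(0)\mu)=s_\mu(g_2(0)^{-1})\ne0$. This point lies in a closed orbit.

In types ${\bf P},{\bf Q},{\bf D}$, let $Y$ be the closure of the orbit of the pair $([\mu],[f])$. It has dimension $k=\dim L/G_f$. By Lemma \ref{models}(2), every orbit in $Y$ maps onto an orbit of dimension at least $k-1$. So all orbits in the boundary of $Y$ have dimension $k-1$, and hence are closed. Projecting to the first factor proves the claim.

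In type ${\bf N}$, Lemma \ref{models}(1) shows that $\mu$ and $s_\mu$ have the same stabilizer $R$ in $L$. The map $L/R\to Ls_\mu$ is bijective and equivariant, so it is finite. Let $Y$ be the normalization of the affine variety $\overline{Ls_\mu}$ in the function field of $L/R$. Then $L/R$ is open in $Y$, and its complement has codimension two by Lemma \ref{models}(2). So the orbit map $L/R\to\A(\lambda,I)$ of $\mu$ extends to $Y$. The composite of this extension with $\rho\mapsto s_\rho$ is finite. Hence the extension is finite, its image is $\overline{L\mu}$, and the map $\overline{L\mu}\to\overline{Ls_\mu}$ is finite. Therefore the orbits in $\overline{L\mu}$ have dimensions $6$, $4$ and $0$, and the level is at most two.
\end{proof}

\begin{prop}\label{iso}
Isomorphic normal forms $\mu,\mu'$ have the same type. If this type is not ${\bf H}$, then they have the same $\lambda$ and $I$, they have the same model if they have one, and $\mu'\in L_I\mu$.
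\end{prop}
\begin{proof}
Let $\mu=g\mu'$, where $\mu\in\A(\lambda,I)$ is not of type ${\bf H}$. Then $\mu'\in\A(\lambda)$. Suppose first that $\mu'$ is $U$-fixed, and put $w=\pi_\varnothing\mu'$. We have $\pi_\varnothing(g'\mu')=\pi_\varnothing(g'w)$ for $g'\in B^-U$, and hence for all $g'\in G$. So $s_\mu=s_\rho$, where $\rho=\pi_I(gw)$ has level at most one. Then $s_\mu$ is zero or extremal, which is false.

Thus $\mu'\in\A(\lambda',I')$ is not of type ${\bf H}$ either. We have $\lambda=\lambda'$, since this is the greatest weight of the module generated by $\mu$. The set $U_I^-(U^-\cap L_I)L_{I'}U_{I'}$ is dense in $G$, and for $g'$ in this set
\[
\pi_I(g'\mu')\in L_I\,\A(\lambda,I\cap I').
\]
The right-hand side is closed by (F1), so it contains $\mu$.

Suppose that $I\not\subset I'$. Then $s_\mu$ is fixed by a conjugate of $U_{I\cap I'}\cap L_I$. In particular, it is fixed by the group $R=1+\mathrm{Hom}(K/K_0,K_0)$ for some block $K$ and some proper nonzero subspace $K_0\subset K$. If $|I|=1$, this makes $s_\mu$ extremal. Otherwise $R\subset G_f$, which is impossible in each type.
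\begin{itemize}
\item In type ${\bf P}$, the group $R$ would fix $e_i$ and $x_i$. But its fixed vectors lie in $K_0$ and its fixed covectors vanish on $K_0$.
\item In type ${\bf D}$, no non-trivial unipotent element of $G_f$ acts on only one block.
\item In types ${\bf Q}$ and ${\bf N}$ we have $\dim K\ge3$. So $R$ contains a two-dimensional group of transvections with a common centre or a common axis, and $G_f$ contains no such group.
\end{itemize}
Hence $I\subset I'$, and $I=I'$ by symmetry. By Lemma \ref{levi}, $\mu'\in L_I\mu$, so the leading forms are conjugate. The set $I$ and the zero divisor of the leading form determine the type and the model: for $|I|=1$ use the multiplicities of the zeros, and for $|I|\ge2$ use the number of components and the degrees.
\end{proof}

To an untwisted model $f$ of weight $\lambda$ we attach the set $\Lambda_f$ of the following dominant weights $\nu$, together with sections $f_\nu\in\nabla_I(\nu)$. Here $c,c'$ are non-negative integers, and $f=h^a$ in the last three rows.
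\[
\begin{array}{c|l|l|l}
&\lambda-\nu&\text{range}&f_\nu\\ \hline
{\bf P}&c(\alpha_i+\dots+\alpha_j)&c\le\min(a,b)&x_i^{a-c}(x_{i+1}\wedge\dots\wedge x_{j+1})^{b-c}\\
{\bf Q}&c(\alpha_i+2\alpha_{i+1}+\alpha_{i+2})&2c\le a&h^{a-2c}\\
{\bf D}&c(\alpha_i+\alpha_j)&2c\le a&h^{a-2c}\\
{\bf N}&c\alpha_i+c'\alpha_{i+1}&c\le2c'\le4c,\ c+c'\le a&h^{a-c-c'}x_i^{2c'-c}e_{i+2}^{2c-c'}
\end{array}
\]

\begin{prop}\label{count}
The following statements hold in every characteristic.
\begin{enumerate}
\item If $f$ is untwisted, then $\dim\E(\lambda,f)=\sum_{\nu\in\Lambda_f}\kappa_\nu$, and the leading form maps $\E(\lambda,f)$ onto $f\otimes M_\lambda$.
\item If $d=d_i(\lambda)$, then $\dim\A(\lambda,\{i\})=\sum_{0\le2c\le d}(d-2c+1)\kappa_{\lambda-c\alpha_i}$, and the leading form maps this space onto $\nabla_{\{i\}}(\lambda)\otimes M_\lambda$. So type ${\bf S}$ occurs exactly when $d\ge1$ and $\kappa_\lambda\ge2$.
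\end{enumerate}
In characteristic zero, $\A(\lambda,I)=\bigoplus_\nu\nabla_I(\nu)\otimes M_\nu$, where $\nu$ runs over the dominant weights in $\lambda-\sum_{i\in I}\mathbb Z_{\ge0}\alpha_i$. The normal forms with model $f$ are then the sums $\sum_{\nu\in\Lambda_f}f_\nu\otimes w_\nu$ with $w_\nu\in M_\nu$ and $w_\lambda\ne0$.
\end{prop}
\begin{proof}
Let $\chi$ be the character of $G_f$ on $f$, and let $\nu\in\lambda-\sum_{i\in I}\mathbb Z_{\ge0}\alpha_i$ be dominant. We first find the $\chi$-eigenvectors in $\nabla_I(\nu)$. By Lemma \ref{models}(3), an eigenvector is a monomial in the irreducible factors of $f$, or of $x_ie_{i+2}f$ in type ${\bf N}$.

In type ${\bf P}$, the monomial with exponents $a',b'$ has $T$-weight $\nu-b'(\alpha_i+\dots+\alpha_j)$, and this must be the weight of $f$. In types ${\bf Q}$ and ${\bf D}$, the group $G_f$ is the product of the centre of $L_I$ and a semisimple group, so only the degrees matter. In type ${\bf N}$, the element $\mathrm{diag}(t,1,t^{-1})$ multiplies each of $h,x_i,e_{i+2}$ by $t$, so the three exponents must add up to $a$. In each case the $\chi$-eigenspace is $\la f_\nu\ra$ for $\nu\in\Lambda_f$, and is zero otherwise. In characteristic zero, all the assertions now follow from complete reducibility.

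In general we use the standard filtration by highest weights. List the $L_I$-dominant weights of $\A(\lambda,I)$ as $\nu_1,\nu_2,\dots,\lambda$, in an order that refines $\le$. Let $N_k$ be the largest $L_I$-submodule whose dominant weights are among $\nu_1,\dots,\nu_k$. The $\nu_k$-weight space of $N_k$ lies in $M_{\nu_k}$. The formula that defines the leading form, applied to this weight, embeds $N_k/N_{k-1}$ in $\nabla_I(\nu_k)\otimes M_{\nu_k}$. So the dimensions in (1) and (2) are at most the stated sums, and equality implies the stated surjectivity.

Conversely, both spaces are defined by linear equations with integer coefficients that do not depend on $\kk$. Indeed, an untwisted $G_f$ is generated by a split torus and by families of unipotent matrices whose entries are integer polynomials in free parameters. So the dimensions are at least those in characteristic zero.
\end{proof}

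\section{Main Theorem}

We now collect the results and then apply them to small arities.

\begin{Mtheorem}
Let $A$ be an $m$-dimensional $n$-ary algebra over an algebraically closed field of any characteristic.
\begin{enumerate}
\item The algebra $A$ has level one if and only if it is represented by a nonzero element of some $M_\lambda$. This element is unique up to a scalar. So the isomorphism classes of level one are the points of $\bigsqcup_\lambda\PP^{\kappa_\lambda-1}$, with $\kappa_\lambda$ given by \eqref{kappa}.
\item The algebra $A$ has level two if and only if it is represented by a normal form of one of the types ${\bf H}$, ${\bf S}$, ${\bf P}$, ${\bf Q}$, ${\bf D}$, ${\bf N}$ of Definition \ref{normal}.
\item Two normal forms $\mu,\mu'$ are isomorphic if and only if they have the same type and the corresponding condition below holds.
\begin{itemize}
\item Type ${\bf H}$: $\mu'\in T\mu$.
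\item Type ${\bf S}$: they have the same $\lambda$ and $I$, and $\mu'\in L_I\mu$.
\item Types ${\bf P},{\bf Q},{\bf D},{\bf N}$: they have the same $\lambda$ and $f$, and either $\mu'\in\kk^*\mu$, or $f=x_i^ax_{i+1}^a$ and $\mu'\in\kk^*\tau\mu$.
\end{itemize}
\end{enumerate}
\end{Mtheorem}
\begin{proof}
Part (1) follows from (F2) and Lemma \ref{horo}. Part (2) follows from Lemma \ref{horo} and Propositions \ref{nec} and \ref{suf}. Part (3) follows from Lemma \ref{horo} and Proposition \ref{iso}. For the last four types, note that an element of $L_I$ taking $\mu$ to $\mu'$ fixes $[f]$, and apply Lemma \ref{models}(1).
\end{proof}

\begin{rema}
The first sentence of part (1) is the main theorem of \cite{V}, and the second answers the question left open there. By Proposition \ref{count}, every untwisted model occurs, and its algebras depend on $\sum_{\nu\in\Lambda_f}\kappa_\nu-1$ parameters. For a twisted model there may or may not be a normal form, as the examples below show.

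Apart from the formula for $\kappa_\lambda$, the proof of the Main Theorem uses only that $\A$ is a rational $GL(V)$-module on which the scalars act by one non-trivial character. So it also applies to multilinear forms and to algebras with several $n$-ary operations.
\end{rema}

Let $A^2$ be the span of all products, and let $Ann(A)$ be the space of elements that give a zero product in every position.

\begin{coro}
An algebra $A$ has infinite level two if and only if one of the following holds:
\begin{enumerate}
\item $A^2\subset Ann(A)$ and $A$ has level two;
\item $A$ is represented by $\Delta\otimes e_k$, where $\Delta\in(V^*)^{\otimes n}$ is a nonzero $U$-fixed form of weight $p$, and $k$ is the number of nonzero parts of $p$.
\end{enumerate}
\end{coro}
\begin{proof}
Let $A^2\subset Ann(A)$. Choose a basis with $Ann(A)=\la e_{k+1},\dots,e_m\ra$ and $A^2=\la e_{l+1},\dots,e_m\ra$. Lemma \ref{levi} applies to the blocks of sizes $k$, $l-k$, $m-l$, and the middle block acts trivially. Adding $\kk^s$ only enlarges the middle block, so it does not change the level.

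Now let $A^2\not\subset Ann(A)$, and let $\mu$ represent $A$. For $s\ge m$, choose a linear embedding $\iota:A\to\kk^s$. The algebra $A\oplus\kk^s$ is isomorphic to the one with multiplication $\mu+\iota\mu$. Rescaling $\kk^s$, we see that it degenerates to the algebra $A'$ with multiplication $\iota\mu$. This degeneration is non-trivial, since $A'^2\subset Ann(A')$. So if $A\oplus\kk^s$ has level two, then $A'$ has level one. The weight of $A'$ has a negative coordinate, so $A'$ is represented by $\Delta\otimes e_{m+s}$ with $\Delta$ a $U$-fixed form of some weight $p$. It follows that $A$ is represented by $\Delta\otimes e_k$ for some $k$.

The stabilizer of $[\Delta]$ is the standard parabolic subgroup whose blocks are the intervals on which $p$ is constant. By (F1), the orbit closure of $\Delta\otimes e_k$ in dimension $m+s$ is $GL_{m+s}(\Delta\otimes\la e_k,\dots,e_{m+s}\ra)$. Its nonzero orbits therefore form a chain, indexed by the distinct values among $p_k,\dots,p_{m+s}=0$. So the level is two exactly when $p_k$ is the smallest nonzero part of $p$. In that case $k$ can be taken to be the number of nonzero parts.
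\end{proof}

\begin{Ex}
Let $n=2$ and $m\ge5$; the binary case was first settled in \cite{KV}. The dominant weights are $(2,0,\dots,0,-1)$, $(1,1,0,\dots,0,-1)$ and $(1,0,\dots,0)$, with $\kappa_\lambda=1,1,2$. We omit tensor signs, and write $\theta_{\beta,\gamma}(x)$ for the product $uv=\beta x(u)v+\gamma x(v)u$. The algebras of level two are the following.
\begin{itemize}
\item[${\bf H}$:] $(x_1x_1+x_1\wedge x_2)e_m$; also $x_1x_1e_m+\theta_{\beta,\gamma}(x_1)$ and $(x_1\wedge x_2)e_m+\theta_{\beta,\gamma}(x_1)$ with $(\beta:\gamma)\in\PP^1$.
\item[${\bf S}$:] $\theta_{1,0}(x_1)+\theta_{0,1}(x_2)$.
\item[${\bf P}$:] $(\beta x_1x_2+(1-\beta)x_2x_1)e_m$ with $\beta\in\kk$, up to $\beta\leftrightarrow1-\beta$; also $x_1x_1e_1+\theta_{\beta,\gamma}(x_1)$ and $(x_1\wedge x_2)e_2+\theta_{\beta,\gamma}(x_1)$ with $(\beta,\gamma)\in\kk^2$.
\item[${\bf Q}$:] $(x_1\wedge x_2+x_3\wedge x_4)e_m$.
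\item[${\bf D}$:] $(x_1\wedge x_2)e_{m-1}+(x_1\wedge x_3)e_m$.
\end{itemize}
Here and in the next example, a twisted model exists only when the characteristic equals $n$. It has $\lambda=(n,0,\dots,0,-1)$ and $I=\{1,m-1\}$. A normal form with this model would make $\la x_1^{\otimes n},x_2^{\otimes n}\ra$ stable under $SL_2$, so there is none.
\end{Ex}

\begin{Ex}
Let $n=3$ and $m\ge6$. The dominant weights are
\begin{gather*}
\lambda^1=(3,0,\dots,0,-1),\quad\lambda^2=(2,1,0,\dots,0,-1),\quad\lambda^3=(1,1,1,0,\dots,0,-1),\\
\lambda^4=(2,0,\dots,0),\quad\lambda^5=(1,1,0,\dots,0),
\end{gather*}
with $\kappa_\lambda=1,2,1,3,3$. For instance, $M_{\lambda^5}$ consists of all products
\[
[u,v,w]=\beta_1\omega(v,w)u+\beta_2\omega(w,u)v+\beta_3\omega(u,v)w,\qquad\omega=x_1\wedge x_2 .
\]
This gives a projective plane of algebras of level one, whereas the ternary example in the arXiv version of \cite{V} lists only a line.

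There are $27$ families of level two. No three of the five weights are collinear, so type ${\bf H}$ gives ten families $\PP(M_\lambda)\times\PP(M_\nu)$. The other seventeen are listed below, with the number of parameters in brackets.
\[
\begin{array}{c|l}
{\bf S}&\lambda^2,\{1\}\ [0];\quad\lambda^2,\{2\}\ [0];\quad\lambda^2,\{m-1\}\ [0];\quad\lambda^4,\{1\}\ [8];\quad\lambda^5,\{2\}\ [2]\\[2pt]
{\bf P}&\lambda^1,\{1\}\ [2];\quad\lambda^1,\{1,\dots,m-1\}\ [3];\quad\lambda^2,\{1,2\}\ [2];\\
&\lambda^2,\{2,\dots,m-1\}\ [4];\quad\lambda^3,\{3,\dots,m-1\}\ [3];\quad\lambda^4,\{1\}\ [5]\\[2pt]
{\bf Q}&\lambda^3,\{2,3,4\}\ [0];\quad\lambda^5,\{1,2,3\}\ [2]\\[2pt]
{\bf D}&\lambda^2,\{1,m-1\}\ [1];\quad\lambda^2,\{2,m-1\}\ [1];\quad\lambda^3,\{3,m-1\}\ [0]\\[2pt]
{\bf N}&\lambda^2,\{1,2\}\ [1]
\end{array}
\]
\end{Ex}

\begin{Ex}
Twisted normal forms exist in every characteristic $q>0$. Fix $k\in\{2,3\}$. Let $\sigma_i$ be the sum of all words in $x_1,\dots,x_k$ that contain $x_i$ exactly $2q-1$ times and each other letter exactly $q-1$ times. By Lucas' theorem, the substitution $x_j\mapsto x_j+tx_i$ sends $\sigma_j$ to $\sigma_j+t^q\sigma_i$ and fixes the other $\sigma_l$. So $SL_k$ acts on the span of the $\sigma_i$ through the Frobenius map.

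For $k=2$ and $m\ge4$, the structure $\sigma_1\otimes e_{m-1}+\sigma_2\otimes e_m$ is a twisted normal form of type ${\bf D}$, with $n=3q-2$. For $k=m=3$, the structure $\sigma_1\otimes e_2+\sigma_2\otimes e_3$ is a twisted normal form of type ${\bf N}$, with $n=4q-3$.
\end{Ex}

\end{document}
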